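\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[body={15.5cm,21cm}, top=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\dd}{\mathbf{d}}

\begin{document}

\title{Ergodic quadratic backward stochastic differential equations with memory driven by $G$-Brownian motion}
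\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We remove the discount from infinite horizon quadratic $G$-BSDEs whose generators depend on the whole past of a weakly dissipative factor process. With no convexity or smallness assumption, we prove that the undiscounted equation has a unique regular solution up to a constant, and that the normalized finite horizon and discounted solutions converge to it. For bounded memory we determine the rate. It is exponential if the equation is Markovian or if $G$ is linear. For every nonlinear $G$, the optimal rate is $w(1/\sqrt{\log T})$, where $w$ is the modulus of continuity of the generators in the path.
\end{abstract}

\section{Introduction}

Our subject is a backward stochastic differential equation driven by $G$-Brownian motion ($G$-BSDE) which is posed on the half-line and carries no discount: for $0\leq t\leq T<\infty$,
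\begin{equation}
Y_{t}=Y_{T}+\int_{t}^{T}f(s,\X_{s},Z_{s})ds+\sum_{i,j=1}^{d}\int_{t}^{T}g^{ij}(s,\X_{s},Z_{s})d\langle B\rangle_{s}^{ij}-\int_{t}^{T}Z_{s}dB_{s}-(K_{T}-K_{t}). \label{main}
\end{equation}
Here $\X_{s}$ is the entire past at time $s$ of a factor process $X$, and the generators may grow quadratically, or faster, in $z$. We ask whether (\ref{main}) has a canonical solution, and how fast it is approached by solutions with a long horizon or a small discount. For time-independent coefficients the solution takes the form $Y_{t}=v(\X_{t})-\lambda t$, and (\ref{main}) is the ergodic equation.

Under a single probability, BSDEs were solved by Pardoux and Peng \cite{PP} for Lipschitz generators and by Kobylanski \cite{Ko} for quadratic ones. Discounted equations on the half-line are treated in \cite{BC,BH}. Ergodic BSDEs go back to Fuhrman, Hu and Tessitore \cite{FHT}. Debussche, Hu and Tessitore \cite{DHT} allowed weakly dissipative dynamics, and Hu, Madec and Richou \cite{HMR} proved exponential convergence of the finite horizon solutions. Liang and Zariphopoulou \cite{LZ} used quadratic ergodic BSDEs to construct forward performance processes, assuming that the dissipativity constant is large compared with the generator; see also \cite{JL}. Related results on Bellman equations are found in \cite{CLN,Co,CFP,MZ}. Path-dependent ergodic control was recently studied through BSDEs by Lin, Lise and Touzi \cite{LLT}.

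Peng's $G$-expectation \cite{Peng} models uncertainty about the volatility. Lipschitz $G$-BSDEs were solved by Hu, Ji, Peng and Song \cite{HJPSa,HJPSb} and quadratic ones by Hu, Lin and Soumana Hima \cite{HLS}; second order BSDEs \cite{STZ} form a parallel theory. On the half-line, Hu and Wang \cite{HW} treated discounted Lipschitz equations. Lin, Sun and Wang \cite{LSW}, whose work is our starting point, treated discounted quadratic equations with path-dependent generators. Their estimates degenerate as the discount tends to zero. Ergodic $G$-BSDEs were introduced in \cite{HW}, and quadratic versions were studied by Sun and Wang \cite{SW} and by Kim and Park \cite{KP}. To our knowledge, the existing theory of ergodic $G$-BSDEs is Markovian and relies on strong dissipativity.

We develop the undiscounted theory without these two restrictions. Two difficulties arise. First, a bound on $Z$ must be found which depends neither on the horizon nor on the discount, although trajectories do not contract and the noise does not act on the past. We obtain it by coupling two solutions under the volatility which is optimal for one of them. The coupling is a variant of reflection and sticky couplings \cite{Eb,EZ,LR}, and the comparison argument is a probabilistic form of the Ishii--Lions method \cite{IL}, used for Markovian equations in \cite{CLN,Co}. To absorb the memory, we place a Lyapunov--Krasovskii term inside the concave test function.

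Second, the upper and lower estimates for the difference of two solutions involve different volatilities. The corresponding laws of $\X_{s}$ may be mutually singular at all times, so no Doeblin condition holds. Following an idea of Hairer, Mattingly and Scheutzow \cite{HMS}, we use instead that both laws charge a small neighborhood of one path. We combine this with the proof of Harris' theorem in \cite{HM}.

There are three main results. Theorem \ref{finite} solves the finite horizon equation with a bound on $Z$ that is uniform in the horizon and the discount. Theorem \ref{ergodic} gives existence and uniqueness for (\ref{main}), together with convergence. For time-independent coefficients and a memory with finite second moment, it shows that the value $u^{T}$ of the equation with horizon $T$ and terminal function $\varphi$ satisfies
\begin{equation}
|u^{T}(0,x)-\lambda T-v(x)-c_{\varphi}|\leq C(1+|x_{0}|^{2})\,w\Big(\frac{1}{\sqrt{\log T}}\Big),\qquad T\geq3, \label{introrate}
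\end{equation}
where $w$ is the modulus of continuity of the data. The rate is exponential if there is no memory, or if the memory is bounded and $G$ is linear. Theorem \ref{sharp} shows that (\ref{introrate}) is optimal for every nonlinear $G$ and every $w$, even with bounded memory. Thus memory and volatility uncertainty together destroy exponential convergence. The reason is that the volatility can be read from the recent path, and so can carry information from one period to the next. At spatial resolution $\varepsilon$ the reading fails only with probability $e^{-c/\varepsilon^{2}}$.

Section \ref{Pre} fixes the setting. Section \ref{Fin} proves the estimates on finite horizon, Section \ref{Erg} treats (\ref{main}), and Section \ref{Opt} contains the lower bounds.

\section{Preliminaries\label{Pre}}

The following notation is used.

\begin{itemize}
\item $yy^{\prime}$ is the scalar product of two vectors, $A^{\top}$ the transpose of a matrix, and $I_{n}$ the identity matrix;
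\item $E:=C((-\infty,0];\R^{n})$ carries the topology of locally uniform convergence, and $0\in E$ is the zero path;
\item for a path $X$ on $(-\infty,s]$, $\X_{s}\in E$ is the path $r\mapsto X_{s+r}$;
\item $c$ and $C$ are positive constants which may change from line to line.
\end{itemize}

\subsection{$G$-Brownian motion and Lipschitz $G$-BSDEs}

Let $B$ be the canonical process on $\Omega=C_{0}([0,\infty);\R^{d})$, and let
\[
G(A)=\frac{1}{2}\max_{a\in\Gamma}\operatorname{tr}[aA],
\]
where $\Gamma$ is a convex compact set of symmetric matrices $a\geq\underline{\sigma}^{2}I_{d}$, with $\underline{\sigma}>0$. Thus $G$ is linear exactly when $\Gamma$ is a single point. For the $G$-expectation $\hE$, its conditional version $\hE_{t}$ and the spaces $\mathbb{L}_{G}^{p}$, $\mathcal{M}_{G}^{p}$, $\mathcal{H}_{G}^{p}$, $\mathcal{S}_{G}^{p}$, see \cite{HJPSa,Peng}.

Let $\mathcal{P}$ be the set of all probabilities under which $B$ is a martingale with $d\langle B\rangle_{s}=a_{s}ds$ and $a_{s}\in\Gamma$. This set is weakly compact, and $\hE[\xi]=\max_{\PP\in\mathcal{P}}\E^{\PP}[\xi]$ for $\xi\in\mathbb{L}_{G}^{1}$; see \cite{DHP,DNS}. Quasi-sure (q.s.) statements refer to $\mathcal{P}$. A bound on $Z$ is understood $ds\otimes d\PP$-a.e.\ for every $\PP\in\mathcal{P}$.

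We write $(Y,Z,K)\in\mathfrak{S}_{G}^{2}(t,T)$ if $Y\in\mathcal{S}_{G}^{2}(t,T)$, $Z\in\mathcal{H}_{G}^{2}(t,T;\R^{d})$, and $K$ is a nonincreasing $G$-martingale with $K_{t}=0$ and $K_{T}\in\mathbb{L}_{G}^{2}$.

\begin{theorem}[\cite{HJPSa}]\label{HJPS}
Let $p>2$ and $\xi\in\mathbb{L}_{G}^{p}(\Omega_{T})$. Let the generators $f,g^{ij}$ be uniformly Lipschitz in $(y,z)$ and belong to $\mathcal{M}_{G}^{p}(0,T)$ for fixed $(y,z)$. Then the $G$-BSDE with data $(\xi,f,g)$ has a unique solution in $\mathfrak{S}_{G}^{2}(0,T)$. For a second set of such data, marked by primes,
\[
|Y_{s}-Y_{s}^{\prime}|^{2}\leq C\hE_{s}\Big[|\xi-\xi^{\prime}|^{2}+\Big(\int_{s}^{T}(|f-f^{\prime}|+|g-g^{\prime}|)(r,Y_{r}^{\prime},Z_{r}^{\prime})dr\Big)^{2}\Big].
\]
\end{theorem}

\begin{remark}\label{weak}
We use two consequences of the description of $\mathcal{P}$.
\begin{enumerate}
\item[(i)] Since $K_{T}\leq0$ and $\hE[K_{T}]=0$, there is a $\PP\in\mathcal{P}$ under which $K$ vanishes up to time $T$.
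\item[(ii)] Let $B^{\prime}$ be a continuous martingale on any filtered probability space, with $B_{0}^{\prime}=0$ and $d\langle B^{\prime}\rangle_{s}/ds\in\Gamma$. Its law lies in $\mathcal{P}$. Hence the solution of a $G$-SDE or a $G$-BSDE, evaluated along $B^{\prime}$, satisfies the same equation driven by $B^{\prime}$ in the It\^{o} sense.
\end{enumerate}
\end{remark}

\subsection{Coefficients with memory}

The memory is described by a probability measure $\nu$ on $[0,\infty)$. We put $\bar{\nu}(r):=\nu((r,\infty))$ and assume
\[
m_{\nu}:=\int r\,\nu(dr)=\int_{0}^{\infty}\bar{\nu}(r)dr<\infty.
\]
The Markovian case is $\nu=\delta_{0}$. The memory is called bounded if $\nu$ has compact support. We also fix a continuous concave modulus $w:[0,\infty)\to[0,1]$ with $w(0)=0$ and $w=1$ on $[1,\infty)$. Then $w(r)\geq r\wedge1$, and $w(kr)\leq kw(r)$ for $k\geq1$. Define two pseudometrics on $E$ by
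\begin{align*}
\rho(x,x^{\prime})&:=w(|x_{0}-x_{0}^{\prime}|)+\int w(|x_{-r}-x_{-r}^{\prime}|)\nu(dr),\\
\dd(x,x^{\prime})&:=|x_{0}-x_{0}^{\prime}|+\int_{0}^{\infty}w(|x_{-r}-x_{-r}^{\prime}|)\bar{\nu}(r)dr.
\end{align*}
For $\varphi:E\to\R$, let $[\varphi]$ be its Lipschitz constant for $\dd$, and let
\[
\Vert\varphi\Vert_{\ast}:=\sup_{x\in E}\frac{|\varphi(x)-\varphi(0)|}{1+|x_{0}|^{2}}.
\]
The two pseudometrics are linked as follows. If $X,X^{\prime}$ are continuous paths and $D=X-X^{\prime}$, then $J_{s}:=\int\nu(dr)\int_{s-r}^{s}w(|D_{q}|)dq$ satisfies
\begin{equation}
0\leq J_{s}\leq m_{\nu},\qquad\dd(\X_{s},\X_{s}^{\prime})=|D_{s}|+J_{s},\qquad\frac{dJ_{s}}{ds}=2w(|D_{s}|)-\rho(\X_{s},\X_{s}^{\prime}). \label{J}
\end{equation}

For $(t,x)\in[0,\infty)\times E$, the factor process $X=X^{t,x}$ solves
\begin{equation}
dX_{s}=b(s,\X_{s})ds+\sum_{i,j=1}^{d}h^{ij}(s,\X_{s})d\langle B\rangle_{s}^{ij}+\sigma(s,X_{s})dB_{s},\quad s\geq t,\qquad\X_{t}=x. \label{SDE}
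\end{equation}
All coefficients and generators are continuous, $h^{ij}=h^{ji}$, $g^{ij}=g^{ji}$, and $\sigma$ takes values in $\R^{n\times d}$. The following assumptions are in force from now on, with arbitrary constants $L,\kappa>0$.

\begin{condition}\label{AX}
For all values of the arguments,
\begin{enumerate}
\item[(i)] $|\sigma|\leq L$, $\sigma\sigma^{\top}\geq L^{-1}I_{n}$, and $\sigma(t,\cdot)$ is $L$-Lipschitz;
\item[(ii)] $|b(t,0)|\leq L$, $|h^{ij}|\leq L$ and, for $\psi=b,h^{ij}$,
\[
|\psi(t,x)-\psi(t,x^{\prime})|\leq L|x_{0}-x_{0}^{\prime}|+L\int(|x_{-r}-x_{-r}^{\prime}|\wedge1)\nu(dr);
\]
\item[(iii)] $(x_{0}-x_{0}^{\prime})(b(t,x)-b(t,x^{\prime}))\leq L-\kappa|x_{0}-x_{0}^{\prime}|^{2}$.
\end{enumerate}
\end{condition}

\begin{condition}\label{AY}
For $\psi=f,g^{ij}$,
\begin{enumerate}
\item[(i)] $|\psi(t,x,0)|\leq L$, and for each $R>0$ there is an $L_{R}$ such that
\[
|\psi(t,x,z)-\psi(t,x^{\prime},z^{\prime})|\leq L_{R}(\rho(x,x^{\prime})+|z-z^{\prime}|)\quad\text{for }|z|,|z^{\prime}|\leq R;
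\]
\item[(ii)] for all $p\in\R^{n}$,
\[
|\psi(t,x,\sigma(t,x_{0})^{\top}p)-\psi(t,x^{\prime},\sigma(t,x_{0}^{\prime})^{\top}p)|\leq L(1+|p|)\rho(x,x^{\prime}).
\]
\end{enumerate}
\end{condition}

\begin{remark}
Suppose $|\psi(t,x,z)-\psi(t,x^{\prime},z)|\leq C(1+|z|)\rho(x,x^{\prime})$. If $\sigma$ does not depend on the state, Assumption \ref{AY} (ii) follows, whatever the growth in $z$. This covers the quadratic generators of \cite{LZ}, with no relation between $C$ and $\kappa$. If $\sigma$ depends on the state, it follows when $\psi$ is also Lipschitz in $z$, but it can fail for $\psi=|z|^{2}$. Example \ref{exstructure} shows that $1+|p|$ cannot be replaced by $1+|p|^{2}$. Unlike \cite{HW}, we need $\sigma$ to be non-degenerate.
\end{remark}

The usual Picard iteration gives a unique solution of (\ref{SDE}), which lies in $\mathcal{S}_{G}^{p}(t,T)$ for all $p$ and $T$. The coefficients evaluated along such a process belong to $\mathcal{M}_{G}^{p}$ by \cite[Theorem 4.7]{HWZ}. We abbreviate
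\[
H(s,x,z,a):=f(s,x,z)+\sum_{i,j=1}^{d}g^{ij}(s,x,z)a^{ij}.
\]

\section{Finite horizon $G$-BSDEs with uniform estimates\label{Fin}}

Fix $T>0$, a discount $\mu\in[0,1]$ and a function $\varphi$ with $[\varphi]<\infty$. With $X=X^{t,x}$, consider, for $t\leq s\leq T$,
\begin{align}
Y_{s}={}&\varphi(\X_{T})+\int_{s}^{T}\big(f(r,\X_{r},Z_{r})-\mu Y_{r}\big)dr+\sum_{i,j=1}^{d}\int_{s}^{T}g^{ij}(r,\X_{r},Z_{r})d\langle B\rangle_{r}^{ij}\nonumber\\
&-\int_{s}^{T}Z_{r}dB_{r}-(K_{T}-K_{s}). \label{BSDE}
\end{align}
We first treat Lipschitz generators, with an estimate that does not involve their Lipschitz constant in $z$. The general case then follows by truncation.

\subsection{Lipschitz case}

In this subsection $f$ and $g^{ij}$ are bounded and $L_{R}$ does not depend on $R$, so Theorem \ref{HJPS} applies to (\ref{BSDE}). The data involve only the increments of $B$ after time $t$. Hence $Y_{t}$ is a constant, which we call $u(t,x)$. The next lemma is the analogue of the Markov property in \cite{HJPSb}.

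\begin{lemma}\label{flow}
For each $s\in[t,T]$, we have $Y_{s}=u(s,\X_{s})$ q.s.
\end{lemma}

\begin{proof}
Fix $x^{\prime}\in E$. Put $X^{\prime}=X^{s,x^{\prime}}$, $D=X-X^{\prime}$, $D^{\ast}=\sup_{[s,T]}|D|$ and $\delta=\dd(\X_{s},x^{\prime})$. At time $r\geq s$, the values of $b$ or $h^{ij}$ along $X$ and $X^{\prime}$ differ by at most
\[
2L\sup_{[s,r]}|D|+L\int_{(r-s,\infty)}w(|D_{r-q}|)\nu(dq).
\]
The integral of the last term over $r\in[s,T]$ is at most $LJ_{s}\leq L\delta$. The Burkholder--Davis--Gundy and Gronwall inequalities therefore give $\hE_{s}[|D^{\ast}|^{2}]\leq C\delta^{2}$. By (\ref{J}),
\[
\dd(\X_{T},\X_{T}^{\prime})+\int_{s}^{T}\rho(\X_{r},\X_{r}^{\prime})dr\leq\delta+D^{\ast}+2Tw(D^{\ast}).
\]
For each rational $\varepsilon>0$ we have $w(D^{\ast})\leq w(\varepsilon)(1+D^{\ast}/\varepsilon)$. Applying Theorem \ref{HJPS} and then letting $\varepsilon$ tend to $\delta$, we obtain
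\[
|Y_{s}-u(s,x^{\prime})|\leq C(\delta+w(\delta))\quad\text{q.s.}
\]
The case $t=s$ shows that $u(s,\cdot)$ is continuous for $\dd$. Now let $x^{\prime}$ run through a countable dense subset of $E$.
\end{proof}

\begin{proposition}\label{coupling}
We have $[u(t,\cdot)]\leq C(1+[\varphi])$, where $C$ depends only on $n$, $d$, $G$, $L$, $\kappa$ and $m_{\nu}$.
\end{proposition}

\begin{proof}
All constants in this proof depend only on the listed quantities. Fix $x,x^{\prime}\in E$ and a small $\varepsilon\in(0,1/2)$. Let $(X,Y,Z,K)$ be the solution starting from $(t,x)$, and choose $\PP\in\mathcal{P}$ under which $K=0$. Write $dB=a^{1/2}dW$ with a Brownian motion $W$. Enlarge the space by an independent $d$-dimensional Brownian motion $\tilde{W}$.

\textbf{Step 1: the coupling.} Let $\chi:[0,\infty)\to[0,1]$ be Lipschitz, equal to $0$ on $[0,\varepsilon]$ and to $1$ on $[2\varepsilon,\infty)$. For a process $X^{\prime}$ to be defined, set
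\[
D=X-X^{\prime},\quad e=\frac{D}{|D|},\quad\Sigma=\sigma(s,X_{s})a_{s}^{1/2},\quad\Sigma^{\prime}=\sigma(s,X_{s}^{\prime})a_{s}^{1/2},\quad k=\Sigma^{\top}(\Sigma\Sigma^{\top})^{-1}e,
\]
with $e=0$ when $D=0$. Then $\Sigma k=e$, and $c_{0}|k|^{2}\leq1$ for $c_{0}:=\underline{\sigma}^{2}/L$. The symmetric matrix
\[
O:=(1-\varepsilon^{2})I_{d}-c_{0}\chi(|D|)kk^{\top}
\]
has operator norm at most $1-\varepsilon^{2}$. Let $B^{\prime}=B$ up to time $t$, and afterwards let
\[
dB^{\prime}=a^{1/2}\big(O\,dW+(I_{d}-O^{2})^{1/2}d\tilde{W}\big).
\]
Let $X^{\prime}$ solve (\ref{SDE}) from $(t,x^{\prime})$, with $dB^{\prime}$ in place of $dB$. For fixed $\varepsilon$ this is an equation for $X^{\prime}$ with random Lipschitz coefficients, so it has a unique solution.

We have $\langle B^{\prime}\rangle=\langle B\rangle$. By Remark \ref{weak} and pathwise uniqueness, $X^{\prime}$ is $X^{t,x^{\prime}}$ evaluated along $B^{\prime}$. Let $(Y^{\prime},Z^{\prime},K^{\prime})$ be the corresponding solution of (\ref{BSDE}), also evaluated along $B^{\prime}$. Note that
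\begin{equation}
\text{the diffusion matrix of }(B,B^{\prime})\text{ on }[t,T]\text{ is at least }\underline{\sigma}^{2}\varepsilon^{2}I_{2d}. \label{nondeg}
\end{equation}

Put $\Delta=\Sigma-\Sigma^{\prime}$ and $\tilde{e}=\Sigma^{\prime}k=e-\Delta k$. The diffusion matrix of $D$ is
\begin{align}
A&=\Delta\Delta^{\top}+\Sigma(I_{d}-O)\Sigma^{\prime\top}+\Sigma^{\prime}(I_{d}-O)\Sigma^{\top}\nonumber\\
&=\Delta\Delta^{\top}+c_{0}\chi(|D|)(e\tilde{e}^{\top}+\tilde{e}e^{\top})+\varepsilon^{2}(\Sigma\Sigma^{\prime\top}+\Sigma^{\prime}\Sigma^{\top}). \label{A}
\end{align}
If $|D|\geq2\varepsilon$ and $\varepsilon$ is small, then
\begin{equation}
e^{\top}Ae\geq|\Delta^{\top}e|^{2}+2c_{0}-2c_{0}|\Delta^{\top}e||k|-C\varepsilon^{2}\geq2c_{0}-c_{0}^{2}|k|^{2}-C\varepsilon^{2}\geq c_{0}/2. \label{radial}
\end{equation}

\textbf{Step 2: the test process.} Choose $N_{\varepsilon}\in C^{2}(\R^{n})$ with $N_{\varepsilon}(y)\geq|y|$, with equality for $|y|\geq\varepsilon$, such that $|\nabla N_{\varepsilon}|\leq1$ and $|\nabla^{2}N_{\varepsilon}(y)|\leq C/(\varepsilon\vee|y|)$. Where $\chi(|D|)\neq0$ we have $\nabla^{2}N_{\varepsilon}(D)e=0$. Thus the middle term of (\ref{A}) does not contribute to $\operatorname{tr}[\nabla^{2}N_{\varepsilon}(D)A]$. Moreover $|\Delta|\leq C(|D|\wedge1)$.

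Write $\rho=\rho(\X_{s},\X_{s}^{\prime})$. Using Assumption \ref{AX} (ii) for $|D|<1$, and (iii) together with $\rho\geq1$ for $|D|\geq1$, we see that the drift of $N_{\varepsilon}(D)$ is at most
\[
C_{1}\rho-\kappa|D|\mathbf{1}_{|D|\geq1}+C\varepsilon.
\]
By Assumption \ref{AY} (ii), with $\sigma=\sigma(s,X_{s})$ and $\sigma^{\prime}=\sigma(s,X_{s}^{\prime})$,
\[
\hat{H}(p):=H(s,\X_{s},\sigma^{\top}p,a_{s})-H(s,\X_{s}^{\prime},\sigma^{\prime\top}p,a_{s})\leq C_{2}(1+|p|)\rho.
\]
Set $C_{3}=1+C_{1}+2C_{2}$ and $r_{1}=1\vee(2C_{3}/\kappa)$. Take a concave function $F\in C^{2}([0,\infty))$ such that
\[
F(0)=0,\qquad1+[\varphi]\leq F^{\prime}\leq C(1+[\varphi]),\qquad F^{\prime\prime}=-\frac{8C_{3}}{c_{0}}F^{\prime}\ \text{ on }[0,r_{1}+C_{3}m_{\nu}].
\]
With $J$ as in (\ref{J}), define
\[
S:=N_{\varepsilon}(D)+C_{3}J,\qquad p:=F^{\prime}(S)\nabla N_{\varepsilon}(D).
\]
It\^{o}'s formula gives $dF(S)=\gamma\,ds+p(\sigma dB-\sigma^{\prime}dB^{\prime})$ for a process $\gamma$. Since $1+|p|\leq2F^{\prime}(S)$, the term $-C_{3}\rho$ supplied by (\ref{J}) absorbs all the other multiples of $\rho$ in $\gamma+\hat{H}(p)$. What remains is
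\[
\gamma+\hat{H}(p)\leq F^{\prime}(S)\big(2C_{3}w(|D|)-\kappa|D|\mathbf{1}_{|D|\geq1}+C\varepsilon\big)+\frac{1}{2}F^{\prime\prime}(S)\frac{d\langle S\rangle}{ds}.
\]
The last term is never positive. If $|D|\geq r_{1}$, the bracket is at most $C\varepsilon$. If $|D|\leq2\varepsilon$, it is at most $Cw(\varepsilon)$. In the remaining case $S\leq r_{1}+C_{3}m_{\nu}$, and by (\ref{radial}) the last term is at most $-2C_{3}F^{\prime}(S)$. Hence, in all cases,
\begin{equation}
\gamma+\hat{H}(p)\leq CF^{\prime}(0)w(\varepsilon). \label{super}
\end{equation}

\textbf{Step 3: comparison.} Let $U=Y-Y^{\prime}-F(S)$. Since $S_{T}\geq\dd(\X_{T},\X_{T}^{\prime})$, we have $U_{T}\leq0$. Put $\zeta=Z-\sigma^{\top}p$ and $\zeta^{\prime}=Z^{\prime}-\sigma^{\prime\top}p$. As $H$ is Lipschitz in $z$, there are bounded processes $\beta,\beta^{\prime}$ with
\[
H(s,\X_{s},Z_{s},a_{s})-H(s,\X_{s}^{\prime},Z_{s}^{\prime},a_{s})=\hat{H}(p)+\beta\zeta-\beta^{\prime}\zeta^{\prime}.
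\]
Because $K=0$,
\[
dU=\big(\mu U+\mu F(S)-\gamma-\hat{H}(p)\big)ds+\zeta(dB-\beta ds)-\zeta^{\prime}(dB^{\prime}-\beta^{\prime}ds)-dK^{\prime}.
\]
By (\ref{nondeg}), a Girsanov transformation with bounded kernel turns both $B-\int\beta ds$ and $B^{\prime}-\int\beta^{\prime}ds$ into martingales. The size of this kernel plays no role. The density has moments of all orders, so the two stochastic integrals are true martingales under the new measure.

Multiply $U_{s}$ by $e^{-\mu(s-t)}$ and take expectations under this measure. Using (\ref{super}), $F\geq0$ and $dK^{\prime}\leq0$, we get $U_{t}\leq CF^{\prime}(0)w(\varepsilon)T$. Letting $\varepsilon\to0$ yields
\[
u(t,x)-u(t,x^{\prime})\leq F(C_{3}\dd(x,x^{\prime}))\leq C(1+[\varphi])\dd(x,x^{\prime}).
\]
Exchanging $x$ and $x^{\prime}$ completes the proof.
\end{proof}

\subsection{General case}

The Lipschitz estimate controls $Z$, without any regularity of $u$ in time.

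\begin{lemma}\label{Zbound}
Let $\PP\in\mathcal{P}$, and let $Y$ be a continuous $\PP$-semimartingale on $[t,T]$ with martingale part $\int ZdB$. Suppose that $Y_{s}=U(s,\X_{s}^{t,x})$ a.s.\ for each $s$, where $[U(s,\cdot)]\leq M$. Then $|Z|\leq CM$, with $C$ depending only on $n$, $d$, $G$ and $L$.
\end{lemma}

\begin{proof}
Take a uniform partition $(t_{i})$ of $[s,s^{\prime}]\subset[t,T]$ with mesh $\delta$, and denote increments over $[t_{i},t_{i+1}]$ by $\Delta_{i}$. Stopping $X$ at $t_{i}$ changes $\X_{t_{i+1}}$ by at most $|\Delta_{i}X|+\delta$ in the distance $\dd$. Hence $\Delta_{i}Y=c_{i}+e_{i}$, where $c_{i}$ is known at time $t_{i}$ and $|e_{i}|\leq M(|\Delta_{i}X|+\delta)$.

The sums $\sum c_{i}^{2}\leq2\sum(|\Delta_{i}Y|^{2}+e_{i}^{2})$ are bounded in probability as $\delta\to0$. Now $\sum c_{i}\Delta_{i}B$ is the terminal value of a continuous local martingale whose quadratic variation is at most $C\delta\sum c_{i}^{2}$. It therefore tends to $0$ in probability. Thus $\sum e_{i}\Delta_{i}B$ converges to the covariation of $Y$ and $B$ over $[s,s^{\prime}]$, and the Cauchy--Schwarz inequality gives
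\[
\Big|\int_{s}^{s^{\prime}}a_{r}Z_{r}dr\Big|\leq M\Big(\int_{s}^{s^{\prime}}\operatorname{tr}[\sigma a_{r}\sigma^{\top}]dr\Big)^{1/2}\Big(\int_{s}^{s^{\prime}}\operatorname{tr}[a_{r}]dr\Big)^{1/2}\leq CM(s^{\prime}-s).
\]
Since $s,s^{\prime}$ are arbitrary and $a\geq\underline{\sigma}^{2}I_{d}$, the claim follows.
\end{proof}

\begin{theorem}\label{finite}
Under Assumptions \ref{AX} and \ref{AY}, equation (\ref{BSDE}) has a unique solution in $\mathfrak{S}_{G}^{2}(t,T)$ with bounded $Z$. There is a continuous function $u=u^{T,\mu,\varphi}$ on $[0,T]\times E$ such that $Y_{s}=u(s,\X_{s}^{t,x})$ for all $(t,x)$, and
\[
[u(s,\cdot)]+|Z|\leq C_{\ast}(1+[\varphi]).
\]
The constant $C_{\ast}$ depends only on $n$, $d$, $G$, $L$, $\kappa$ and $m_{\nu}$.
\end{theorem}

\begin{proof}
With $\sigma=\sigma(t,y)$ and $\Pi=(\sigma\sigma^{\top})^{-1}\sigma$, define $|z|_{t,y}:=|\Pi z|+|z-\sigma^{\top}\Pi z|$. These norms are uniformly equivalent to $|z|$, and
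\[
|\sigma^{\top}p|_{t,y}=|p|,\qquad\big||z|_{t,y}-|z|_{t,y^{\prime}}\big|\leq C|z|(|y-y^{\prime}|\wedge1).
\]
For $\psi=f,g^{ij}$ and $m\geq1$, set
\[
\psi_{m}(t,x,z):=\psi\Big(t,x,\frac{mz}{m\vee|z|_{t,x_{0}}}\Big).
\]
These generators are bounded and Lipschitz in $(x,z)$. At $z=\sigma^{\top}p$ the truncation replaces $p$ by $mp/(m\vee|p|)$, whatever $x$ is. Hence they satisfy Assumption \ref{AY} (ii) with the same $L$.

Lemma \ref{flow}, Proposition \ref{coupling} and Lemma \ref{Zbound} give the stated bound for the truncated equation, with $C_{\ast}$ independent of $m$. For large $m$ the truncation is inactive, which proves existence. Two solutions with bounded $Z$ solve the same truncated equation for large $m$, so they coincide.

Finally, take $\hE$ in the equation on $[t,s]$. This gives
\[
|u(t,x)-u(s,x)|\leq[u(s,\cdot)]\,\hE[\dd(\X_{s}^{t,x},x)]+C(s-t),
\]
with $C$ independent of $t,s\in[0,T]$ for fixed $x$. By the moment estimates for $X$ and dominated convergence in the definition of $\dd$, the right-hand side tends to $0$ with $s-t$. Together with the Lipschitz bound, this proves continuity.
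\end{proof}

By uniqueness, for $S\leq T$ the restriction of $u=u^{T,\mu,\varphi}$ to $[0,S]$ is $u^{S,\mu,u(S,\cdot)}$. Also, $u^{T,0,\varphi+c}=u^{T,0,\varphi}+c$ for every constant $c$.

\section{Ergodic quadratic $G$-BSDEs\label{Erg}}

Uniqueness for (\ref{main}) can hold only in a restricted class, because for $f=g=0$ every bounded $G$-martingale is a solution. As in the Markovian theory, we look for solutions that are functions of the state.

\begin{definition}
A function $v:[0,\infty)\times E\to\R$ is a regular solution of (\ref{main}) if
\begin{enumerate}
\item[(i)] $\sup_{t\geq0}[v(t,\cdot)]<\infty$;
\item[(ii)] for every $(t,x)$, the process $Y_{s}=v(s,\X_{s}^{t,x})$ is the first component of a triplet in $\cap_{T\geq t}\mathfrak{S}_{G}^{2}(t,T)$ which satisfies (\ref{main}) on $[t,\infty)$.
\end{enumerate}
\end{definition}

By Lemma \ref{Zbound}, the process $Z$ is then bounded. Thus, given (i), condition (ii) is equivalent to
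\begin{equation}
v=u^{T,0,v(T,\cdot)}\quad\text{on }[0,T]\times E,\text{ for every }T. \label{entire}
\end{equation}

The rate of convergence is expressed through
\[
\bar{w}(\varepsilon):=\varepsilon+\int_{0}^{\infty}w(\varepsilon(1+r))\bar{\nu}(r)dr,\qquad\mathcal{R}(T):=\bar{w}\Big(\frac{1}{\sqrt{\log(3+T)}}\Big).
\]
The function $\bar{w}$ is concave, and $\bar{w}(0+)=0$ since $m_{\nu}<\infty$. If $\nu$ has a finite second moment, then $\bar{w}\leq Cw$ on $[0,1]$. We refer to the following situation as case (E):
\begin{center}
either $\nu=\delta_{0}$, or $G$ is linear and the memory is bounded.
\end{center}

\subsection{Auxiliary lemmas}

Fix $\Lambda>0$ and put $M=C_{\ast}(1+\Lambda)$. In this subsection
\[
u^{l}=u^{T_{l},\mu_{l},\varphi_{l}},\qquad[\varphi_{l}]\leq\Lambda,\qquad l=1,2,\qquad t\leq T\leq T_{1}\wedge T_{2}.
\]
Constants may depend on $\Lambda$, $G$, $\nu$, the dimensions and the constants in the assumptions, but not on times or discounts.

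Let $\beta_{\ast}$ be a Lipschitz constant of $H$ in $z$ on $\{|z|\leq M\}$, valid for all $a\in\Gamma$. Let $\mathcal{Q}$ consist of the measures obtained from some $\PP\in\mathcal{P}$ by the Girsanov transformation that makes $B-\int\beta ds$ a martingale. Here $\beta$ is progressively measurable, $|\beta|\leq\beta_{\ast}$, and $\beta$ vanishes after a deterministic time.

Under each $\QQ\in\mathcal{Q}$, $X=X^{t,x}$ is an It\^{o} process with diffusion matrix between $cI_{n}$ and $CI_{n}$ and with drift bounded by $C(1+|X|)$. By Assumption \ref{AX} (iii), the drift of $|X|^{2}$ is at most $C-\kappa|X|^{2}$. Hence, for some $C_{0}\geq1$,
\begin{equation}
\E^{\QQ}[|X_{s}|^{2}]\leq e^{-\kappa(s-t)}|x_{0}|^{2}+C_{0},\qquad s\geq t. \label{Lyap}
\end{equation}

The first lemma is the linearization of \cite{BH,HW,LSW}, carried out under a single probability.

\begin{lemma}\label{linear}
Let $Y_{s}^{l}=u^{l}(s,\X_{s}^{t,x})$. There is a $\QQ\in\mathcal{Q}$ under which
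\[
Y_{s}^{1}-Y_{s}^{2}-\int_{t}^{s}(\mu_{1}Y_{r}^{1}-\mu_{2}Y_{r}^{2})dr,\qquad t\leq s\leq T,
\]
is a submartingale. If $\mu_{1}=\mu_{2}=\mu$, then
\begin{equation}
|u^{1}-u^{2}|(t,x)\leq e^{-\mu(T-t)}\sup_{\QQ\in\mathcal{Q}}\E^{\QQ}\big[|u^{1}-u^{2}|(T,\X_{T}^{t,x})\big]. \label{stab}
\end{equation}
\end{lemma}

\begin{proof}
Choose $\PP\in\mathcal{P}$ under which $K^{1}=0$. Write the difference of the values of $H$ at $Z^{1}$ and $Z^{2}$ as $\beta(Z^{1}-Z^{2})$ with $|\beta|\leq\beta_{\ast}$. Then
\[
d(Y^{1}-Y^{2})=(\mu_{1}Y^{1}-\mu_{2}Y^{2})ds+(Z^{1}-Z^{2})(dB-\beta ds)-dK^{2},
\]
which gives the first claim. If the discounts agree, $e^{-\mu s}(Y_{s}^{1}-Y_{s}^{2})$ is a $\QQ$-submartingale. Exchanging the indices yields (\ref{stab}).
\end{proof}

Next comes a substitute for Doeblin's condition. Set $\gamma=e^{-\kappa}$, and define $R>1$ by $R^{2}=8C_{0}/(1-\gamma)$. Let $\ell\geq1$, $0<p\leq1-\gamma$ and $\eta\geq0$. We call $(\ell,p,\eta)$ admissible if the following holds. For every $t$ and every continuous $U$ on $[t,t+\ell]\times E$ with $[U(s,\cdot)]\leq2M$, one of the two signs satisfies
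\begin{equation}
\QQ\big(\pm U(s,\X_{s}^{t,x})\leq\eta\text{ for some }s\in[t,t+\ell]\big)\geq p\quad\text{for all }\QQ\in\mathcal{Q}\text{ and }|x_{0}|\leq R. \label{hit}
\end{equation}

In case (E) we use the hitting estimate of Krylov and Safonov \cite{KS}, in its form for It\^{o} processes \cite{Kr}. Let $\xi$ be an It\^{o} process with $|\xi_{t}|\leq R$. Suppose that, while $|\xi|\leq2R$, its drift is bounded by $C$ and its diffusion matrix lies between $cI_{n}$ and $CI_{n}$. Let a compact set fill at least one third of the volume of
\[
\mathcal{C}_{t}:=[t+1,t+2]\times\{|y|\leq1\}.
\]
Then $(s,\xi_{s})$ hits this set with probability at least $p_{0}=p_{0}(n,R,c,C)>0$.

\begin{lemma}\label{small}
\begin{enumerate}
\item[(i)] There is a constant $C_{4}$ such that $(2R/\varepsilon,\,e^{-C_{4}/\varepsilon^{2}},\,2M\bar{w}(\varepsilon))$ is admissible for every $\varepsilon\in(0,1]$.
\item[(ii)] In case (E), some triple $(\ell,p,0)$ is admissible.
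\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(i).} Let $\ell=2R/\varepsilon$, $\varrho_{s}=\varepsilon(1+t+\ell-s)$ and $y_{s}=|X_{s}|^{2}/\varrho_{s}^{2}$. Then $y_{t}\leq1/4$ and $\varrho\leq2R+1$. While $y\leq1$, the drift of $y$ is at most $C\varrho^{-2}$, and $d\langle y\rangle/ds\geq cy\varrho^{-2}$. So the drift of $(1-y)^{2}$ is at least
\[
\varrho^{-2}\big(c-(c+2C)(1-y)\big)\geq-C^{\prime}\varrho^{-2}(1-y)^{2},\qquad C^{\prime}:=\frac{(c+2C)^{2}}{4c}.
\]
Thus $(1-y_{s})^{2}\exp(C^{\prime}\int_{t}^{s}\varrho_{r}^{-2}dr)$, stopped when $y$ reaches $1$, is a submartingale. Since $\int_{t}^{t+\ell}\varrho_{r}^{-2}dr\leq\varepsilon^{-2}$,
\[
\QQ\big(|X_{t+\ell-r}|\leq\varepsilon(1+r)\text{ for all }r\in[0,\ell]\big)\geq\frac{9}{16}e^{-C^{\prime}/\varepsilon^{2}}.
\]
On this event $\dd(\X_{t+\ell},0)\leq\bar{w}(\varepsilon)$, because $w(\varepsilon(1+r))=1$ for $r>\ell$. Choose the sign for which $\pm U(t+\ell,0)\leq0$, and take $C_{4}$ large.

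\textbf{(ii).} If $\nu=\delta_{0}$, then $U(s,x)$ depends on $x$ only through $x_{0}$. One of the closed sets $\{\pm U\leq0\}$ fills half of $\mathcal{C}_{t}$, and the hitting estimate gives (\ref{hit}) with $\ell=2$.

Now let $G$ be linear and $\nu([0,\ell_{0}])=1$, and put $\ell=2+\ell_{0}$. The conditions $\pm U(t+\ell,\X_{t+\ell})\leq0$ define two sets $A^{\pm}$ of paths on $[t+2,t+\ell]$, whose union contains every path. Let $\pi^{\pm}(s,y)$ be the probability of $A^{\pm}$ for the Markov diffusion $d\xi_{r}=\sigma(r,\xi_{r})dB_{r}$, $\xi_{s}=y$.

For one sign, $\{\pi^{\pm}\geq1/2\}$ fills half of $\mathcal{C}_{t}$, and so contains a compact set filling one third. The hitting estimate and the strong Markov property give $\pi^{\pm}(t,y)\geq p_{0}/2$ for $|y|\leq R$. Choose $R^{\prime}$ so large that $|\xi|$ reaches $R^{\prime}$ during $[t,t+\ell]$ with probability at most $p_{0}/4$.

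Under $\QQ$, the drift of $X$ is bounded until $|X|$ reaches $R^{\prime}$. Since $\sigma\sigma^{\top}\geq L^{-1}I_{n}$, this drift can be removed up to that time by a change of measure whose density has norm at most $C$ in $L^{2}(\QQ)$. The stopped process then has the law of the stopped diffusion $\xi$. The Cauchy--Schwarz inequality gives $p_{0}/4\leq C\,\QQ(X\in A^{\pm})^{1/2}$, as required.
\end{proof}

\begin{proposition}\label{mixing}
Let $\mu=\mu_{1}\vee\mu_{2}$, with the convention $1/0=\infty$. Then
\[
\Vert(u^{1}-u^{2})(t,\cdot)\Vert_{\ast}\leq C\mathcal{R}\big((T-t)\wedge\mu^{-1}\big).
\]
In case (E), the right-hand side can be replaced by $C(e^{-c(T-t)}+\mu)$.
\end{proposition}

\begin{proof}
Write $V(x)=|x_{0}|^{2}$ and
\[
U(s,x):=(u^{1}-u^{2})(s,x)-\int_{0}^{s}\big(\mu_{1}u^{1}(r,0)-\mu_{2}u^{2}(r,0)\big)dr.
\]
Let $(\ell,p,\eta)$ be admissible and $s+\ell\leq T$. We have $|u^{l}(r,x)-u^{l}(r,0)|\leq C(1+V(x))$. By Lemma \ref{linear} and (\ref{Lyap}), for each $x$ and each sign there is a $\QQ\in\mathcal{Q}$ such that
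\begin{equation}
\pm U(s,x)\leq\E^{\QQ}[\pm U(\tau,\X_{\tau}^{s,x})]+C\mu\ell(1+V(x)) \label{sub}
\end{equation}
for all stopping times $\tau$ with values in $[s,s+\ell]$.

Put $\alpha=p/(4C_{0})$. Suppose that, for some $m\in\R$ and $\theta\geq0$,
\begin{equation}
|U(s+\ell,\cdot)-m|\leq\eta+\theta(1+\alpha V). \label{ind}
\end{equation}
Apply (\ref{hit}) to $U-m$ on $[s,s+\ell]$. By symmetry we may assume that the sign is $+$. For the upper bound in (\ref{sub}), let $\tau$ be the first time at which $U-m\leq\eta$, or $s+\ell$ if there is none. For the lower bound take $\tau=s+\ell$. Together with (\ref{Lyap}), this gives
\begin{align*}
U(s,\cdot)-m&\leq\eta+\theta\big(1-p\mathbf{1}_{V\leq R^{2}}+p/4+\alpha\gamma V\big)+C\mu\ell(1+V),\\
m-U(s,\cdot)&\leq\eta+\theta\big(1+p/4+\alpha\gamma V\big)+C\mu\ell(1+V).
\end{align*}
Where $V>R^{2}$ we have $p\leq\alpha(1-\gamma)V/2$. Hence, with $m^{\prime}=m-\theta p/2$,
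\[
|U(s,\cdot)-m^{\prime}|\leq\eta+\theta\Big(1-\frac{p}{4}+\frac{1+\gamma}{2}\alpha V\Big)+C\mu\ell(1+V).
\]
Since $(1+\gamma)/2\leq1-p/4$, inequality (\ref{ind}) holds at time $s$ with the same $\eta$ and with
\[
\theta^{\prime}=(1-p/4)\theta+C\mu\ell/p.
\]
By the Lipschitz bound, (\ref{ind}) holds at any time with $\theta=C/p$. Iterating $\lfloor(T-t)/\ell\rfloor$ times, we find
\[
\Vert(u^{1}-u^{2})(t,\cdot)\Vert_{\ast}\leq2\eta+\frac{C}{p}\exp\Big(-\frac{p(T-t)}{4\ell}\Big)+\frac{C\mu\ell}{p^{2}}.
\]

In case (E), Lemma \ref{small} (ii) finishes the proof. In general, let $T^{\prime}=(T-t)\wedge\mu^{-1}$. If $\log T^{\prime}\leq4C_{4}$, the Lipschitz bound suffices. Otherwise use Lemma \ref{small} (i) with $\varepsilon^{2}=4C_{4}/\log T^{\prime}$. Then $p=(T^{\prime})^{-1/4}$ and $\ell\leq C\sqrt{\log T^{\prime}}$. The last two terms are at most $C\varepsilon$, and $\varepsilon\leq\bar{w}(\varepsilon)\leq C\mathcal{R}(T^{\prime})$ by concavity.
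\end{proof}

\subsection{Existence, uniqueness and convergence}

We first include the discounted equation on the half-line. Let $\mu\in(0,1]$ and $\varphi=0$. By Theorem \ref{finite}, the generators are bounded along the solution of (\ref{BSDE}), uniformly in $T$. Taking expectations under a measure for which $K=0$ gives $|u^{T,\mu,0}|\leq C/\mu$. By (\ref{stab}), $u^{T,\mu,0}(t,\cdot)$ converges uniformly as $T\to\infty$ to a limit $u^{\infty,\mu,0}(t,\cdot)$.

By (\ref{stab}) again, this limit agrees on each $[0,T]$ with the finite horizon solution that has the same value at time $T$. It therefore solves (\ref{main}) with $f-\mu y$ in place of $f$, and its $Y$ is bounded. Whenever the assumptions of \cite{LSW} hold as well, it is the solution constructed there.

\begin{theorem}\label{ergodic}
Let Assumptions \ref{AX} and \ref{AY} hold.
\begin{enumerate}
\item[(i)] Equation (\ref{main}) has a regular solution $v$, unique up to an additive constant. Its $Z$-component is bounded.
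\item[(ii)] Let $\mu\in[0,1]$, $[\varphi]<\infty$ and $t\leq T$, where $T=\infty$ is allowed if $\mu>0$ and $\varphi=0$. Then
\[
\Vert u^{T,\mu,\varphi}(t,\cdot)-v(t,\cdot)\Vert_{\ast}\leq C\mathcal{R}\big((T-t)\wedge\mu^{-1}\big).
\]
\item[(iii)] If the coefficients and generators do not depend on time, then $v(t,x)=v(x)-\lambda t$ for a unique $\lambda\in\R$. For each $\varphi$ with $[\varphi]<\infty$ there is a $c_{\varphi}\in\R$ such that
\[
|u^{T,0,\varphi}(0,x)-\lambda T-v(x)-c_{\varphi}|\leq C(1+|x_{0}|^{2})\mathcal{R}(T).
\]
\item[(iv)] In case (E), the rates in (ii) and (iii) improve to $e^{-c(T-t)}+\mu$ and $e^{-cT}$, respectively.
\end{enumerate}
The constants $c$ and $C$ depend only on $G$, $\nu$, the dimensions, the constants in the assumptions and a bound on $[\varphi]$.
\end{theorem}

\begin{proof}
\textbf{(i).} Write $u_{S}=u^{S,0,0}$ and fix $T$. By Proposition \ref{mixing}, the functions $\varphi_{S}:=u_{S}(T,\cdot)-u_{S}(T,0)$ are Cauchy for $\Vert\cdot\Vert_{\ast}$ as $S\to\infty$. Their limit $\varphi_{\infty}$ satisfies $[\varphi_{\infty}]\leq C_{\ast}$. By (\ref{stab}) and (\ref{Lyap}), for $t\leq T$,
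\[
u_{S}(t,x)-u_{S}(T,0)=u^{T,0,\varphi_{S}}(t,x)\longrightarrow u^{T,0,\varphi_{\infty}}(t,x).
\]
Subtracting the value at $(0,0)$ shows that
\[
v(t,x):=\lim_{S\to\infty}\big(u_{S}(t,x)-u_{S}(0,0)\big)
\]
exists, and that on $[0,T]$ it differs from $u^{T,0,\varphi_{\infty}}$ by a constant. Thus $[v(t,\cdot)]\leq C_{\ast}$ and (\ref{entire}) holds.

Let $v^{\prime}$ be another regular solution. By (\ref{entire}), Proposition \ref{mixing} applies to $v$ and $v^{\prime}$ for every $T$, with the same $\Lambda$. Letting $T\to\infty$, we find that $v-v^{\prime}$ depends only on time. Since $u^{T,0,\varphi+c}=u^{T,0,\varphi}+c$, it is constant.

\textbf{(ii).} For finite $T$ this is Proposition \ref{mixing} with $u^{2}=v$. The case $T=\infty$ follows by passing to the limit.

\textbf{(iii).} The increments of $B$ are stationary, so $u^{T+s,0,\varphi}(t+s,x)=u^{T,0,\varphi}(t,x)$. By (\ref{entire}), $v(s+\cdot,\cdot)$ is a regular solution. Hence $v(s+t,x)-v(t,x)$ depends only on $s$. It is additive and continuous in $s$, and therefore equals $-\lambda s$.

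Put $W_{T}(x)=u^{T,0,\varphi}(0,x)-\lambda T-v(x)$. By (ii), $\Vert W_{T}\Vert_{\ast}\leq C\mathcal{R}(T)$. Apply (\ref{stab}) on $[0,S]$ to $u^{T+S,0,\varphi}$ and to the solution $v(x)+\lambda(T+S-t)+W_{T}(0)$. This gives
\[
|W_{T+S}(0)-W_{T}(0)|\leq\sup_{\QQ\in\mathcal{Q}}\E^{\QQ}\big[|W_{T}(\X_{S}^{0,0})-W_{T}(0)|\big]\leq(1+C_{0})\Vert W_{T}\Vert_{\ast}.
\]
Thus $W_{T}(0)$ converges to a limit $c_{\varphi}$ at the required rate.

\textbf{(iv).} Use the second estimate of Proposition \ref{mixing} in the same arguments.
\end{proof}

The simplest quadratic generator gives a Perron--Frobenius theorem for $G$-expectation with memory. For the long-term decomposition of Markovian pricing kernels, compare \cite{KP}.

\begin{corollary}
Let $\sigma$ be constant and let $b,h^{ij}$ be independent of time. Let $k:E\to\R$ and $\vartheta:E\to\R^{d}$ be bounded and Lipschitz for $\rho$. There are $\lambda\in\R$ and $v:E\to\R$ such that, for $X=X^{0,x}$ and every $\varphi$ with $[\varphi]<\infty$,
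\[
\lim_{T\to\infty}e^{-\lambda T}\hE\Big[\exp\Big(\int_{0}^{T}k(\X_{s})ds+\int_{0}^{T}\vartheta(\X_{s})dB_{s}+\varphi(\X_{T})\Big)\Big]=e^{v(x)+c_{\varphi}},
\]
with $c_{\varphi}$ independent of $x$.
\end{corollary}

\begin{proof}
The generators $f=k$ and $g^{ij}=\frac{1}{2}(z+\vartheta)^{i}(z+\vartheta)^{j}$ satisfy Assumption \ref{AY}. By (\ref{BSDE}) with $\mu=0$, the exponential above equals $e^{Y_{0}+K_{T}}$ times the stochastic exponential of $\int(Z+\vartheta)dB$. As $Z+\vartheta$ is bounded, Remark \ref{weak} (i) shows that its $G$-expectation is $e^{Y_{0}}$. Now apply Theorem \ref{ergodic} (iii).
\end{proof}

\section{Optimality of the rate and of the assumptions\label{Opt}}

Let $G$ be nonlinear. Then there are $a_{0},a_{1}\in\Gamma$ and a unit vector $e$ with $e^{\top}a_{0}e<e^{\top}a_{1}e$. We take $n=1$, $\nu$ uniform on $[0,3]$, $g=0$ and
\[
dX_{s}=-X_{s}ds+e^{\top}dB_{s}.
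\]
For this memory, Theorem \ref{ergodic} gives the rate $w(1/\sqrt{\log T})$.

\begin{theorem}\label{sharp}
There are constants $L,c>0$, depending only on $G$, for which the following holds. In both statements $f$ is independent of $z$ and satisfies Assumption \ref{AY} with $L_{R}=L$, the terminal function satisfies $[\varphi]\leq L$, and $v$ is the regular solution associated with $f$.
\begin{enumerate}
\item[(i)] For each $T\geq3$ there are a time-independent $f$ and a $\varphi$ such that
\[
\Vert u^{T,0,\varphi}(2,\cdot)-v(2,\cdot)\Vert_{\ast}\geq c\,w\big(1/\sqrt{\log T}\big).
\]
\item[(ii)] For each positive function $r(T)=o(w(1/\sqrt{\log T}))$ there are a single $f$, periodic in time, and a single $\varphi$ such that
\[
\limsup_{T\to\infty}\frac{\Vert u^{T,0,\varphi}(2,\cdot)-v(2,\cdot)\Vert_{\ast}}{r(T)}=\infty.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1: reading the volatility.} Let $I=[\alpha,\alpha+l]$ with $l\leq1$, let $m\geq1$ be an integer, and put $\delta=l/(m+1)$. For a path $X$ define
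\[
\Delta_{s}=\frac{X_{s+\delta}-\exp(-\delta)X_{s}}{\sqrt{(1-\exp(-2\delta))/2}},\qquad A=\frac{1}{m\delta}\int_{\alpha}^{\alpha+m\delta}(|\Delta_{s}|\wedge1)ds.
\]
Let $\pi_{i}$ be the mean of $|N|\wedge1$ for a centered Gaussian variable $N$ of variance $e^{\top}a_{i}e$. Then $\pi_{0}<\pi_{1}$. Fix a nondecreasing Lipschitz function $\chi:\R\to[0,1]$ which equals $i$ near $\pi_{i}$ for $i=0,1$, and set $\xi_{I,m}=\chi(A)$. By concavity, $(y/\sqrt{\delta})\wedge1\leq w(y)/w(\sqrt{\delta})$ for $y\geq0$. Therefore
\begin{equation}
l\,w(\sqrt{\delta})\,|\xi_{I,m}(X)-\xi_{I,m}(X^{\prime})|\leq C\int_{I}w(|X_{s}-X_{s}^{\prime}|)ds. \label{detLip}
\end{equation}

From now on $X=X^{0,0}$. If $I\subset[0,\infty)$, then $\xi_{I,m}$ depends only on the increments of $B$ in $I$. Suppose that $a_{s}=a_{i}$ on $I$ under $\PP$. Then $A$ is the average over $s\in[0,\delta]$ of
\[
\frac{1}{m}\sum_{k=0}^{m-1}\big(|\Delta_{\alpha+s+k\delta}|\wedge1\big),
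\]
and for each $s$ the $m$ terms are independent with mean $\pi_{i}$. Hoeffding's lemma and Jensen's inequality give $\E^{\PP}[\exp(q(A-\pi_{i}))]\leq\exp(q^{2}/(8m))$ for all $q\in\R$. Hence, for some $c_{1}>0$,
\begin{equation}
\PP(\xi_{I,m}\neq i)\leq\exp(-c_{1}m). \label{det}
\end{equation}
We put $m(T)=\lceil c_{1}^{-1}\log(4T)\rceil$. For $m=m(T)$, this probability is at most $1/(4T)$.

\textbf{Step 2: proof of (i).} Take $m=m(T)$ and $\varepsilon=w((m+1)^{-1/2})\geq c\,w(1/\sqrt{\log T})$. Put $\xi_{s}=\xi_{[s-1,s],m}$ and $\zeta_{s}=\int_{s-1}^{s}\xi_{r}dr$, and define
\[
f(\X_{s})=-\varepsilon|\xi_{s}-\xi_{s-1}|,\qquad\varphi_{i}(\X_{s})=-\varepsilon|\zeta_{s}-i|,\qquad i=0,1.
\]
These functions involve only the last two units of time. They satisfy the required bounds by (\ref{detLip}), since $\bar{\nu}\geq1/3$ on $[0,2]$. Let
\[
Y^{i}:=u^{T,0,\varphi_{i}}(2,\X_{2})=\hE_{2}\Big[\varphi_{i}(\X_{T})+\int_{2}^{T}f(\X_{s})ds\Big].
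\]
Since $f(\X_{s})=-\varepsilon|d\zeta_{s}/ds|$, the triangle inequality gives $Y^{i}\leq-\varepsilon|\zeta_{2}-i|$.

Let $\PP_{i}$ be the law of Brownian motion with covariance $a_{i}$. By (\ref{det}), and because $K$ is nonincreasing,
\begin{align*}
\E^{\PP_{i}}[Y^{1-i}]&\leq-\varepsilon\Big(1-\frac{1}{4T}\Big),\\
\E^{\PP_{i}}[Y^{i}]&\geq\E^{\PP_{i}}\Big[\varphi_{i}(\X_{T})+\int_{2}^{T}f(\X_{s})ds\Big]\geq-\varepsilon\,\frac{2T-3}{4T}.
\end{align*}
Thus $\E^{\PP_{i}}[Y^{i}-Y^{1-i}]\geq\varepsilon/2$ for $i=0,1$, and so
\begin{equation}
\varepsilon\leq\E^{\PP_{1}}[Y^{1}-Y^{0}]-\E^{\PP_{0}}[Y^{1}-Y^{0}]\leq C\Vert(u^{T,0,\varphi_{1}}-u^{T,0,\varphi_{0}})(2,\cdot)\Vert_{\ast}. \label{gap}
\end{equation}
By the triangle inequality, (i) holds for $\varphi_{0}$ or for $\varphi_{1}$.

\textbf{Step 3: proof of (ii).} We run infinitely many copies of this mechanism in separate time slots. For $j\geq1$ let $I_{j}=[2^{-j},2^{1-j}]$. Choose integers $T_{j}\geq3$, tending to infinity, with $r(T_{j})\leq8^{-j}w(1/\sqrt{\log T_{j}})$. Put $m_{j}=m(T_{j})$ and, for integers $k$,
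\[
\xi_{j,k}=\xi_{k-1+I_{j},m_{j}},\qquad\varepsilon_{j}=2^{-j}w\Big(\sqrt{2^{-j}/(m_{j}+1)}\Big)\geq c\,4^{-j}w\big(1/\sqrt{\log T_{j}}\big).
\]
For $s\in[k,k+1]$ and integer $T$, define
\[
f(s,\X_{s})=-6(s-k)(k+1-s)\sum_{j}\varepsilon_{j}|\xi_{j,k}-\xi_{j,k-1}|,\qquad\varphi_{i}(\X_{T})=-\sum_{j}\varepsilon_{j}|\xi_{j,T-1}-i|.
\]
The generator is continuous and has period $1$, and $\varphi_{i}$ does not depend on $T$ as a function on $E$. The required bounds follow from (\ref{detLip}), because the $I_{j}$ do not overlap. Moreover,
\[
\varphi_{i}(\X_{T})+\int_{2}^{T}f(s,\X_{s})ds=\sum_{j}\varepsilon_{j}F_{j}^{i},\qquad F_{j}^{i}:=-|\xi_{j,T-1}-i|-\sum_{k=2}^{T-1}|\xi_{j,k}-\xi_{j,k-1}|.
\]

The variable $F_{j}^{i}$ depends only on the increments of $B$ in the slots $k+I_{j}$, $k\geq0$. We claim that the same is true of $\hE_{2}[F_{j}^{i}]$, and that
\[
Y^{i}:=u^{T,0,\varphi_{i}}(2,\X_{2})=\sum_{j}\varepsilon_{j}\hE_{2}[F_{j}^{i}].
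\]
For finite sums of cylinder functions this follows from the backward recursion that defines $\hE_{2}$, since each increment enters at most one summand. The general case follows by approximation in $\mathbb{L}_{G}^{1}$.

Fix $j$ and take $T=T_{j}$. Let $\PP_{i}$ now have covariance $a_{i}$ on the slots $k+I_{j}$ and $a_{0}$ elsewhere. Each summand with index other than $j$ has the same expectation under $\PP_{0}$ and $\PP_{1}$. For the $j$th summand, $F_{j}^{i}\leq-|\xi_{j,1}-i|$ and (\ref{det}) give
\[
\E^{\PP_{i}}\big[\hE_{2}[F_{j}^{1-i}]\big]\leq-1+\frac{1}{4T},\qquad\E^{\PP_{i}}\big[\hE_{2}[F_{j}^{i}]\big]\geq\E^{\PP_{i}}[F_{j}^{i}]\geq-\frac{2T-3}{4T}.
\]
Hence (\ref{gap}) holds at $T=T_{j}$ with $\varepsilon$ replaced by $\varepsilon_{j}\geq c\,2^{j}r(T_{j})$. Therefore one of $\varphi_{0},\varphi_{1}$ satisfies (ii).
\end{proof}

We end with two examples concerning the hypotheses. In both, $n=d=1$, $G$ is arbitrary, and $dX_{s}=-X_{s}ds+dB_{s}$.

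\begin{example}\label{exstructure}\upshape
Theorem \ref{ergodic} fails if $1+|p|$ is replaced by $1+|p|^{2}$ in Assumption \ref{AY} (ii). Let $\nu=\delta_{0}$, $\vartheta(y)=(-1)\vee y\wedge1$, $f=N\vartheta(x_{0})$ and $g=\frac{1}{2}\vartheta(x_{0})z^{2}$. Suppose that $v$ is a regular solution. Its $Z$ is bounded by Lemma \ref{Zbound}.

Start from the constant path $\pm2$, and choose $\PP$ under which $K=0$ on $[0,T]$. Then $\exp(\pm Y_{s}+Ns)$, stopped when $|X\mp2|$ reaches $1$, is a martingale. The barrier from Lemma \ref{small} (i), centered at $\pm2$ and with constant radius $1$, shows that no such exit occurs before $T$ with probability at least $e^{-c_{2}T}$. Here $c_{2}$ depends only on $G$. Since $v$ is Lipschitz uniformly in time,
\[
\pm v(0,\pm2)\geq\pm v(T,0)-C+(N-c_{2})T.
\]
For $N>c_{2}$, adding the two inequalities and letting $T\to\infty$ gives a contradiction.
\end{example}

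\begin{example}\upshape
The condition $m_{\nu}<\infty$ is necessary for convergence. Suppose that $m_{\nu}=\infty$, and take $g=0$ and $f(x)=\int w(|x_{-r}|)\nu(dr)$. The initial path $x_{r}=r$ and the zero path generate the same future. Hence, as $T\to\infty$,
\[
u^{T,0,0}(0,x)-u^{T,0,0}(0,0)=\int_{0}^{T}\int_{(s,\infty)}w(r-s)\nu(dr)ds\longrightarrow\int_{0}^{\infty}w(r)\bar{\nu}(r)dr=\infty.
\]
\end{example}

\end{document}
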